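\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}
\newcommand{\crn}{\operatorname{cr}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}

\title{Limit crossing numbers of periodic graphs are rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A periodic graph is obtained by joining $n$ copies of a fixed tile in a cycle. We prove that its crossing number is $cn$ plus an eventually periodic function of $n$, and that this formula can be computed from the tile. In particular, the \emph{limit crossing number} $c$ is always rational. This settles a problem left open by the work of Pinontoan and Richter, who proved that $c$ exists, and of Dvo\v{r}\'ak and Mohar, who showed how to approximate it.

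The main step is to show that every optimal drawing of a large connected graph of bounded degree and treewidth contains linearly many long nested sequences of separations of bounded order.
\end{abstract}

\section{Introduction}

The \emph{crossing number} $\crn(G)$ of a finite graph $G$ is the least number of crossings in a drawing of $G$ on the sphere. A drawing attaining it is \emph{optimal}. A \emph{voltage graph} $\Gamma$ is a finite directed multigraph with an integer $\sigma(e)$ on each arc $e$. Let $\Gamma_n$ be the graph on $V(\Gamma)\times\mathbb Z_n$ with an edge from $(u,i)$ to $(v,i+\sigma(e))$ for each arc $e=uv$ and each $i\in\mathbb Z_n$. The graphs $\Gamma_n$ are called \emph{periodic}. Up to subdivision, they are the graphs obtained by arranging $n$ copies of a fixed graph, a \emph{tile}, in a cycle and joining consecutive copies in a fixed way. Examples are the Cartesian products $H\square C_n$, the generalized Petersen graphs $P(n,k)$, and circulants with a fixed set of jumps.

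Crossing numbers of periodic graphs have mostly been determined one family at a time; see the survey~\cite{CHN}. For instance, Glebsky and Salazar~\cite{GS} proved that $\crn(C_m\square C_n)=(m-2)n$ for $n\ge m(m+1)$. Richter and Salazar~\cite{RSal} proved that for large $k$ the graphs $P(3k,3)$, $P(3k+1,3)$ and $P(3k+2,3)$ have crossing numbers $k$, $k+3$ and $k+2$.

The general theory begins with Pinontoan and Richter~\cite{PR}, who proved for connected tiles that the \emph{limit crossing number}
\[c(\Gamma)=\lim_{n\to\infty}\crn(\Gamma_n)/n\]
exists. Answering a question from~\cite{PR}, Dvo\v{r}\'ak and Mohar~\cite{DM} gave an algorithm that, given any tile and any $\eps>0$, computes this limit to within $\eps$. Neither result determines $c(\Gamma)$ exactly. As far as we know, it has remained open whether $c(\Gamma)$ is rational, and whether $\crn(\Gamma_n)-c(\Gamma)n$ is bounded. We answer both questions.

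\begin{thm}\label{t:rational}
The limit crossing number of every voltage graph is rational.
\end{thm}

\begin{thm}\label{t:periodic}
For every voltage graph $\Gamma$ there are positive integers $Q,N$ and rationals $a_0,\dots,a_{Q-1}$ such that
\[\crn(\Gamma_n)=c(\Gamma)n+a_{n \bmod Q}\qquad\text{for all } n\ge N.\]
All of these numbers, and the exact value of $c(\Gamma)$, can be computed from $\Gamma$.
\end{thm}

Both theorems come from a concavity property that needs no symmetry. A class of graphs is \emph{definable} if it is the class of models of a sentence of counting monadic second-order logic, with quantification over sets of vertices and sets of edges.

\begin{thm}\label{t:concave}
Let $\mc G$ be a definable class of connected simple graphs of bounded maximum degree and bounded treewidth. Let $f(n)$ be the least crossing number of an $n$-vertex graph in $\mc G$, or $\infty$ if there is none. Then there are positive integers $Q,N$, computable from the sentence and the two bounds, such that
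\[f(n-Q)+f(n+Q)\le 2f(n)\qquad\text{for all } n\ge N.\]
Consequently, on each residue class modulo $Q$ the function $f$ is eventually infinite or eventually affine.
\end{thm}

This also applies to non-cyclic families, such as the products of a fixed connected graph with paths.

The usual transfer matrix method does not give these results, because tiles that are far apart in the graph may cross in an optimal drawing. We use instead the strategy by which Kapadia and Norin~\cite{KN} proved that minor-closed classes have rational limiting densities. They find in an extremal graph many bounded pieces, called patches, which can be removed or repeated, and they compare the effects of the two operations. We do the same in an optimal drawing. Their patches come from graph minor theory, which does not apply to crossings. Our proof uses the following in its place:
\begin{itemize}
\item the linear bound of Wood and Telle~\cite{WT} on crossing numbers of graphs of bounded degree and treewidth;
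\item Courcelle's theorem~\cite{C} that definable classes have finite index, which permits pumping in the manner of Parikh~\cite{Pa};
\item a separation theorem for optimal drawings (Theorem~\ref{t:separable}), whose proof is modelled on the monotonicity formula for geodesic nets, see~\cite{AA}.
\end{itemize}
Cutting a drawing apart and rerouting the loose ends is also the basic operation in~\cite{PR,DM}. Repetition of tiles was used for crossing-critical graphs in~\cite{DHM}, where the number of crossings is bounded.

Section~\ref{s:chains} states our main structural result, Theorem~\ref{t:struct}, and Section~\ref{s:proofs} deduces Theorems~\ref{t:rational}--\ref{t:concave} from it. Section~\ref{s:struct} reduces Theorem~\ref{t:struct} to Theorem~\ref{t:separable}, which is proved in Section~\ref{s:sep}. Some open problems appear in Section~\ref{s:remarks}.

\subsection*{Notation}
For a vertex set $A$ we write $\delta(A)$ for the set of edges with exactly one end in $A$. For an edge set $F$ we write $V(F)$ for the set of ends of its edges. The \emph{boundary} $\partial F$ is the set of vertices incident both with an edge in $F$ and with an edge outside $F$. We denote bounds on the maximum degree and the treewidth by $\Delta\ge4$ and $\tau\ge2$. All constants may depend on them.

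\section{Chains and the main structural result}\label{s:chains}

We regard a drawing as a plane graph and look for long nested sequences of edge sets with small boundaries. Two sets in such a sequence must be interchangeable, so the part of the drawing between them can be removed or doubled. Removal saves exactly as many crossings as doubling adds, and this gives concavity.

\subsection*{Planarizations}
Fix an optimal drawing of a connected simple graph $G$ of maximum degree at most $\Delta$. As usual, exactly two edges pass through each crossing, and they do so transversally. By optimality no edge crosses itself or an adjacent edge, and two edges cross at most once.

On each edge mark an interior point that is not a crossing, its \emph{midpoint}. It divides the edge into two \emph{half-edges}. The \emph{planarization} $P$ is the plane graph formed by the drawing, with the vertices of $G$, the midpoints and the crossings as its vertices. It is connected, has maximum degree at most $\Delta$, and has $2|E(G)|+2\crn(G)$ edges. So the next theorem gives $|E(P)|=O(|V(G)|)$ when $G$ has bounded treewidth.

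\begin{thm}[\cite{WT}]\label{t:linear}
For all $\Delta,\tau$ there is a computable constant $C$ such that $\crn(G)\le C|V(G)|$ for every graph $G$ of maximum degree at most $\Delta$ and treewidth at most $\tau$.
\end{thm}

The theorem extends to multigraphs by subdividing edges.

\subsection*{Chains}
A \emph{$(q,l)$-chain} in $P$ is a sequence $F_1\subsetneq\dots\subsetneq F_l$ of subsets of $E(P)$ with $|\partial F_i|\le q$ for all $i$. A set $S\subseteq V(P)$ \emph{carries} the chain if it contains every $\partial F_i$.

\begin{thm}\label{t:struct}
For all $\Delta,\tau$ and every computable function $\lambda:\mathbb N\to\mathbb N$ there are computable $\theta,N$ and $\eps>0$ with the following property. Let $P$ be the planarization of an optimal drawing of a connected simple graph $G$ with $n\ge N$ vertices, maximum degree at most $\Delta$ and treewidth at most $\tau$. Then $V(P)$ has at least $\eps n$ pairwise disjoint subsets, each of which induces a connected subgraph and carries a $(q,\lambda(q))$-chain for some $q\le\theta$.
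\end{thm}

\section{Proof of Theorems~\ref{t:rational}--\ref{t:concave}}\label{s:proofs}

Fix $\mc G$ as in Theorem~\ref{t:concave}. A \emph{labelled graph} is a multigraph whose vertices are labelled \emph{original}, \emph{midpoint} or \emph{crossing}, and whose edge-ends are labelled $1$ or $2$. Let $\mc P$ be the class of planar labelled graphs such that
\begin{itemize}
\item each crossing vertex is incident with exactly two edge-ends of each label, and
\item splitting each crossing vertex in two according to these labels, and suppressing the two new vertices, yields a member of $\mc G$ with every edge subdivided once, the subdividing vertices being the midpoints.
\end{itemize}
A member of $\mc P$ with $n$ original and $x$ crossing vertices has at most $\Delta n+2x$ edges, and its existence implies $f(n)\le x$.

The class $\mc P$ is definable. Indeed, planarity is definable. Moreover, the member of $\mc G$ has the original vertices as its vertices and the midpoints as its edges, and incidence is the existence of a half-edge that keeps its label through each crossing.

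A \emph{patch} is a labelled graph with a sequence of distinct \emph{boundary vertices}. Two patches with the same sequence of boundary labels are \emph{glued} by taking their disjoint union and identifying corresponding boundary vertices. Two such patches are \emph{equivalent} if gluing any third patch to one gives a member of $\mc P$ exactly when gluing it to the other does. Replacing a part of a patch by an equivalent part preserves the equivalence class.

\begin{thm}[\cite{C}, see also~\cite{CE}]\label{t:index}
The patches with at most $q$ boundary vertices fall into at most $T(q)$ equivalence classes, where $T(q)$ is finite and computable from $q$ and the sentence defining $\mc P$.
\end{thm}

For $P\in\mc P$ and $F\subseteq E(P)$, let $P[F]$ be the patch formed by the edges of $F$, with boundary $\partial F$ in some fixed order. A \emph{pump} is a pair $F\subsetneq F'$ such that $P[F]$ and $P[F']$ are equivalent. Its \emph{content} is $F'-F$. We \emph{remove} the pump by replacing $P[F']$ with $P[F]$, and \emph{double} it by replacing $P[F]$ with a copy of $P[F']$. Both operations preserve membership in $\mc P$.

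Pumps $(F_i,F_i')$ are \emph{independent} if for all $i\ne j$ we have $F_i'\subseteq F_j$, or $F_j'\subseteq F_i$, or $F_i'\cap F_j'=\emptyset$. Independent pumps have disjoint contents. They can be removed or doubled simultaneously, since operating on an inner pump preserves the classes of both patches of an outer one.

\begin{lem}\label{l:pumps}
There are computable $N_1,B$ and $\eps_1>0$ such that the planarization of any optimal drawing of a graph in $\mc G$ with $n\ge N_1$ vertices has at least $\eps_1n$ independent pumps, each with at most $B$ edges in its content.
\end{lem}

\begin{proof}
Apply Theorem~\ref{t:struct} with $\lambda(q)=4T(q)+2$. Discard one of the resulting sets, and let $o$ be a vertex in it. For each remaining set $S$, let $V_S$ be the complement of the component of $P-S$ containing $o$. Then $V_S$ contains $S$ and induces a connected subgraph.

If $\partial F\subseteq S$, then the edges incident with any one component of $P-S$ are either all in $F$ or all outside it. So, after keeping half of the chain carried by $S$ and taking complements if necessary, we may assume that its members have all their ends in $V_S$. Three of them, $F\subsetneq F'\subsetneq F''$, give equivalent patches. Thus $S$ provides two pumps with disjoint contents.

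Consider distinct sets $S$ and $S'$. A shortest path from $o$ to $S\cup S'$ shows that one of them, say $S$, can be reached from $o$ avoiding the other. Then $S\cap V_{S'}=\emptyset$, so $V_{S'}$ lies in a single component of $P-S$. Hence $V_{S'}$ is contained in $V_S-S$ or is disjoint from $V_S$. The sets $V_S$ therefore form a forest under inclusion, and at least half of them have at most one child.

If $V_S$ has at most one child, then all its descendants lie in one component of $P-S$. Choose one of the two pumps of $S$ whose content has no edge incident with that component. The chosen pumps are independent, and there are at least $(\eps n-1)/2$ of them. Their contents are disjoint and $|E(P)|=O(n)$, so at least half of the contents have bounded size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:concave}]
Let $Q=(2B)!$, and let $n$ be large with $f(n)<\infty$. Apply Lemma~\ref{l:pumps} to a drawing with $f(n)$ crossings of an $n$-vertex graph in $\mc G$. Doubling one of the pumps adds $p$ original vertices and $x$ crossing vertices, for some $0\le p,x\le2B$. Removing it subtracts the same numbers.

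We have $p\ge1$. Otherwise removal shows that $x=0$, by the definition of $f(n)$. Repeated doubling then gives members of $\mc P$ with $n$ original vertices, $f(n)$ crossing vertices and arbitrarily many edges, which is impossible.

As $n$ is large, some $Q$ pumps share the same pair $(p,x)$. Removing or doubling $Q/p$ of them gives
\[f(n-Q)\le f(n)-xQ/p\qquad\text{and}\qquad f(n+Q)\le f(n)+xQ/p.\]
The sum of these is the required inequality.

If $f$ is finite at some $n\ge N$, then it is finite at all later terms of that residue class, and its successive differences there are non-increasing integers. They are non-negative because $f\ge0$. So they are eventually constant.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:rational} and~\ref{t:periodic}]
The crossing number is additive over components and invariant under subdivision, so we may assume that $\Gamma$ is connected and simple. By shifting the second coordinates we may assume that $\sigma$ vanishes on a spanning tree. Let $g$ be the greatest common divisor of the voltages. If $g=0$, then $\Gamma_n$ consists of $n$ copies of $\Gamma$ and we are done. Otherwise it consists of $\gcd(g,n)$ copies of $\Gamma'_{n/\gcd(g,n)}$, where $\Gamma'$ has voltages $\sigma/g$. So we may assume $g=1$, and then every $\Gamma_n$ is connected.

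Let $z_1,\dots,z_m$ be closed walks generating the fundamental group of $\Gamma$ at some vertex, and let $z$ be a closed walk of voltage $1$ at that vertex. A connected graph is isomorphic to some $\Gamma_n$ if and only if it has a covering map onto $\Gamma$ under which all lifts of all the walks $z_jz^{-\sigma(z_j)}$ are closed. Indeed, this condition says that $z$ permutes a fibre cyclically and that $z_j$ acts as its $\sigma(z_j)$-th power. Thus $\{\Gamma_n:n\ge1\}$ is definable. It has bounded degree and treewidth, and at most one member of each order. Theorem~\ref{t:concave} gives computable $Q,N$ such that the differences $\crn(\Gamma_{n+Q})-\crn(\Gamma_n)$, for $n\ge N$, are non-increasing and eventually constant on each residue class modulo $Q$.

We check that the constant is the same on all classes. The infinite graph on $V(\Gamma)\times\mathbb Z$, defined like $\Gamma_n$, is connected. So it has a finite connected subgraph $J$ containing all edges between the positive and the non-positive layers. For large $n$, by Theorem~\ref{t:linear}, one of the $n$ translates of $J$ in an optimal drawing of $\Gamma_n$ is involved in $O(1)$ crossings. Cut the translates of the edges just mentioned, lead the loose ends along this copy of $J$ into a small disc, and draw one more layer in the disc. This gives $\crn(\Gamma_{n+1})\le\crn(\Gamma_n)+O(1)$. Hence the constants agree, and their common value is $Qc(\Gamma)$. This proves Theorem~\ref{t:rational} and the formula in Theorem~\ref{t:periodic}.

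Since $Qc(\Gamma)$ is an integer, the algorithm of~\cite{DM} with $\eps=1/(3Q)$ determines $c(\Gamma)$. Now compute $\crn(\Gamma_n)$ for $n=N,N+1,\dots$ until the difference $Qc(\Gamma)$ has occurred in every residue class. From then on the differences cannot change.
\end{proof}

\section{Proof of Theorem~\ref{t:struct}}\label{s:struct}

Let $G$ and $P$ be as in Theorem~\ref{t:struct}, and put $w_0=\Delta(\tau+1)$ and $w=4w_0$. The graph $G$ has carving-width at most $w_0$, see~\cite{Bi}. That is, there is a tree $\mc T$ of maximum degree at most three with leaf set $V(G)$ such that $|\delta(U)|\le w_0$ whenever $U$ is the set of leaves on one side of an edge of $\mc T$. The sets $A\cap U$, for such $U$, are the \emph{sections} of a set $A\subseteq V(G)$.

An edge of $P$ is \emph{owned} by the vertex of $G$ on whose half-edge it lies. Let $P_A$ be the subgraph of $P$ formed by the edges owned by vertices of $A$. When $A$ is understood, these edges are \emph{red} and the others are \emph{blue}. The vertices in $M(A)=\partial E(P_A)$ are \emph{mixed}. They are the red--blue crossings and the midpoints of the edges in $\delta(A)$.

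\subsection*{Distances and redrawing}
Let $D$ be a drawing and $x$ a point off it. We write $d_D(x,y)$ for the least number of times that a curve from $x$ to $y$ crosses $D$, the interior of the curve avoiding the vertices and crossings of $D$. For a plane graph this is distance in the dual. A set of faces is \emph{connected} if it is connected in the dual.

Let $\Sigma$ be a connected set of faces of a plane graph, and let $f$ be a face at distance at least $i\ge1$ from $\Sigma$. Among the faces at distance at least $i$ from $\Sigma$, take the component containing $f$. Both this set and its complement are connected, so the edges between them form a cycle. We call it the \emph{$i$-th ring from $\Sigma$ towards $f$}. Its closed side containing $f$ is its \emph{disc}. Each edge of the ring lies between faces at distances $i-1$ and $i$ from $\Sigma$. Distinct rings from $\Sigma$ are edge-disjoint.

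If we cut the edges of $G$ at finitely many interior points that are not crossings, then $G$ falls into pieces with loose ends. A union of such pieces, with its inherited drawing, is a \emph{fragment}.

\begin{lem}\label{l:pull}
Let $D$ be a fragment with loose ends $y_1,\dots,y_m$, and let $x$ be a point off $D$. Then $D$ can be redrawn in a closed disc, with its loose ends on the boundary, using at most $\sum_i d_D(x,y_i)$ additional crossings.
\end{lem}

\begin{proof}
Embed a shortest-path tree of the dual, rooted at $x$, and attach each $y_i$ to it as a leaf. Extend the loose ends to a small open disc around $x$ by disjoint curves running alongside the tree. Then delete that disc from the sphere.
\end{proof}

\begin{cor}\label{c:redraw}
\begin{enumerate}
\item[(i)] Suppose the drawing is cut at $y_1,\dots,y_m$ into two fragments $D_1,D_2$, each having a loose end at every $y_i$. For any point $x$ off the drawing, the number of crossings between $D_1$ and $D_2$ is at most
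\[m^2+\sum_i\bigl(d_{D_1}(x,y_i)+d_{D_2}(x,y_i)\bigr).\]
\item[(ii)] Let $A_1,\dots,A_s$ partition $V(G)$ into sets that induce connected subgraphs and satisfy $|\delta(A_i)|\le w$. Let $d_i$ be the diameter of the dual of $P_{A_i}$. Then
\[\sum_i|M(A_i)|\le2w\sum_id_i+C_1s,\]
where $C_1$ depends only on $\Delta$ and $\tau$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), apply Lemma~\ref{l:pull} to both fragments, place the two discs apart, and reconnect the ends with at most $m^2$ crossings. The old crossings between $D_1$ and $D_2$ disappear, and the bound follows from optimality.

For (ii), contract each $A_i$ to a vertex. The resulting multigraph has maximum degree at most $w$ and treewidth at most $\tau$, so it has a drawing with $O(s)$ crossings. Replace its vertices by the discs from Lemma~\ref{l:pull}. Beyond the crossings within $P_{A_i}$, the $i$-th replacement costs at most $wd_i+w^2$. The crossings between different parts disappear, and there were at least $\frac12\sum_i(|M(A_i)|-w)$ of them.
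\end{proof}

\subsection*{Separable sets}
A set $A\subseteq V(G)$ is \emph{$K$-separable} if for every point $x$ off the drawing and every integer $\rho\ge1$ there is $F\subseteq E(P)$ such that
\begin{description}
\item[(S1)] $\partial F\subseteq M(A)$ and $|\partial F|\le K\rho$;
\item[(S2)] at every vertex $z$ with $d_P(x,z)\le\rho$, the edges in $F$ are exactly the red ones.
\end{description}
In particular, at most $K\rho$ mixed vertices $z$ satisfy $d_P(x,z)\le\rho$. The next theorem is proved in Section~\ref{s:sep}.

\begin{thm}\label{t:separable}
There is $q_1=q_1(w)$ such that for every $l$ there is a positive integer $K=K(l)$ with the following property. If $|\delta(A)|\le w$, then either $M(A)$ carries a $(q_1,l)$-chain or $A$ is $K$-separable.
\end{thm}

We first show that separability excludes two-dimensional regions. A \emph{$W$-mesh} consists of $W$ edge-disjoint cycles, called \emph{rows}, and $W$ edge-disjoint cycles, called \emph{columns}, such that every row meets every column.

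\begin{lem}\label{l:mesh}
Let $K,C$ be positive integers and let $W$ be sufficiently large in terms of them. If all sections of $A$ are $K$-separable, then there is no point $x$ off the drawing and $W$-mesh in $P_A$ such that $d_P(x,z)\le CW$ for every vertex $z$ of the mesh.
\end{lem}

\begin{proof}
Suppose there are. Put $h=100\Delta KC$, $\theta_j=(2h\Delta K)^j$ and $\Theta=\theta_{2h}$.

For each row $i$ and column $j$ choose a common vertex $v_{ij}$, and assign the pair $(i,j)$ to the owner of an edge of row $i$ at $v_{ij}$. Each vertex is chosen at most $\Delta^2$ times. For $v\in A$, the set $\{v\}$ is a section, and all vertices of $P_{\{v\}}$ other than $v$ lie in $M(\{v\})$. So at most $\Delta^2(1+KCW)\le W^2/3$ pairs are assigned to $v$. Hence some section $A'$ receives between one third and two thirds of the pairs.

Colour the edges according to $A'$. The mesh contains at most $KCW$ mixed vertices. A \emph{blob} is a class of the equivalence relation on $E(P)$ generated by sharing a vertex that is not mixed. Blobs are connected and monochromatic.

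The mesh defines a tangle in the sense of~\cite{RS}, as follows. If $|\partial F|<W/\Delta$, then some row and some column avoid $\partial F$. The rows and columns that do so form a connected subgraph, whose edges are all in $F$ or all outside it. In the latter case call $F$ \emph{small}. A union of small sets whose boundaries have total size less than $W/\Delta$ is small. For an edge set $Y$, let $\kappa(Y)$ be the least value of $|\partial F|$ over small sets $F\supseteq Y$, or $\infty$ if there is none.

If $\kappa(Y)\le\Theta$, then $V(Y)$ meets at most $\Delta\Theta$ rows and at most $\Delta\Theta$ columns. At most $W+\Delta KCW$ blobs contain an edge of a row. So for all but $O(W)$ pairs, $v_{ij}$ is not mixed and lies in a blob with $\kappa>\Theta$. Also, at most $W/100$ rows and at most $W/100$ columns contain more than $h$ mixed vertices. We can therefore find unmixed vertices $v_{ij}$ in a red blob and $v_{i'j'}$ in a blue blob, both blobs having $\kappa>\Theta$, such that row $i$ and column $j'$ each contain at most $h$ mixed vertices.

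Following this row and this column, we join the two blobs by a sequence of at most $2h-1$ intermediate blobs, consecutive blobs sharing a vertex. For some $0\le k<2h$, no intermediate blob has $\theta_k<\kappa\le\theta_{k+1}$. So the sequence contains a red blob $Y$ and a blue blob $Y'$, both with $\kappa>\theta_{k+1}$, such that all blobs between them have $\kappa\le\theta_k$.

Let $\rho=2h\Delta\theta_k$. We claim that some point $x'$ is within $d_P$-distance $\rho$ of a vertex of $Y$ and of a vertex of $Y'$. This is clear if $Y$ and $Y'$ are consecutive. Otherwise the union $U$ of the blobs between them is connected, and lies in a small set $F$ with $|\partial F|\le2h\theta_k$. Let $S_0$ be the vertex set of the component containing $U$ of the subgraph induced by $V(F)$. The rows and columns avoiding $\partial F$ lie in one component of $P-S_0$. Let $S$ be the complement of that component. Then $\delta(S)$ is a bond of $P$ with at most $\rho$ edges, and the edges meeting $S$ form a small set with at most $\rho$ boundary vertices. Both $Y$ and $Y'$ meet $S$, and neither lies in this small set. So each has an edge in $\delta(S)$. A bond is a cycle of the dual, which proves the claim.

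Apply $K$-separability of $A'$ to $x'$ and $\rho$. By (S1) the resulting set splits no blob, so by (S2) it contains $Y$ and is disjoint from $Y'$. Its boundary has size at most $K\rho=\theta_{k+1}$, and either it or its complement is small. This contradicts the choice of $Y$ and $Y'$.
\end{proof}

\begin{lem}\label{l:deep}
For every $K$ there is $q_2$, and for all $K,l$ there is $d_0$, with the following property. Suppose that $G[A]$ is connected and all sections of $A$ are $K$-separable. Suppose also that the dual of $P_A$ has diameter $d\ge d_0$, and that $|M(A)|\le4wd$. Then $V(P_A)$ carries a $(q_2,l)$-chain.
\end{lem}

\begin{proof}
Take $W\ge2\Delta$ as in Lemma~\ref{l:mesh} for $C=11+3200w$. Put $q_2=20W+1+1600wW$ and $d_0=400Wl$. Faces and distances refer to the connected plane graph $P_A$ unless stated otherwise.

Choose faces $f_0,f_d$ at distance $d$. The \emph{level} of a face is its distance from $f_0$. Let $H_r$ be the disc of the $r$-th ring from $f_0$ towards $f_d$. There are at least $d/(200W)$ multiples $r$ of $100W$ with $100W\le r\le d-100W$, and the regions
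\[N_r=H_{r-50W}-H_{r+50W}\]
are disjoint. So for at least $d/(400W)\ge l$ of these values, $N_r$ contains at most $1600wW$ mixed vertices. Fix such an $r$.

Let $\Sigma$ be the set of faces incident with a vertex of the $r$-th ring. It is connected, and its levels differ from $r$ by at most $\Delta$. Every face within distance $11W$ of $\Sigma$ lies in $H_{r-12W}$ and has all its vertices in $N_r$.

\medskip\noindent\emph{Any two faces of $\Sigma$ are at distance at most $10W$.}
Otherwise there is a dual path $\pi$ within $\Sigma$ from a face $y$ to a face $y'$ at distance exactly $10W$, which stays within distance $10W$ of $y$. Take as rows the rings $1,\dots,W$ from $\pi$ towards $f_0$. Take as columns the rings $4W+1,\dots,5W$ from $y$ towards $y'$.

A shortest dual path from $y$ to $f_0$ crosses each row. It does so between faces of level at least $r-\Delta-W$, and hence within distance $2W$ of $y$. The same holds for $y'$. So each row has an edge outside and an edge inside the disc of each column, and we have a $W$-mesh. Each of its vertices lies on a face within distance $11W$ of $y$.

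Let $x$ be a point of $y$ close to its boundary and off the drawing. To reach a vertex of the mesh from $x$, follow a shortest dual path, staying close to the boundary of each face. This curve crosses at most $11W$ red edges, and at most two blue edges for each mixed vertex in $N_r$. So it crosses $P$ at most $CW$ times, contrary to Lemma~\ref{l:mesh}.

\medskip\noindent\emph{A small cut of $P_A$.}
Fix vertices $v_0$ on $f_0$ and $v_d$ on $f_d$, a face $y\in\Sigma$, and a shortest-path tree of the dual rooted at $y$. The cut of $P_A$ determined by the vertices in $H_r$ separates $v_0$ from $v_d$, and each of its edges has both its faces in $\Sigma$. In the dual, this cut is the sum modulo $2$ of the fundamental cycles of its non-tree edges. One of these cycles must also separate $v_0$ from $v_d$. It is a cut $\delta(S_r)$ of $P_A$, with $v_d\in S_r$ and $v_0\notin S_r$. It has at most $20W+1$ edges, and their faces are within distance $10W$ of $y$.

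The boundaries of the faces outside $H_{r-50W}$ form a connected subgraph containing $v_0$. Those of the faces inside $H_{r+50W}$ form a connected subgraph containing $v_d$. Neither subgraph has an edge in $\delta(S_r)$. Hence
\begin{equation}\label{e:between}
V(P_A)\cap H_{r+50W}\subseteq S_r\subseteq H_{r-50W}.
\end{equation}

\medskip\noindent\emph{The chain.}
Let $F_r$ consist of the red edges meeting $S_r$ and the blue edges inside $H_r$. By~\eqref{e:between}, each vertex of $\partial F_r$ is the outer end of an edge of $\delta(S_r)$ or a mixed vertex in $N_r$. So $|\partial F_r|\le q_2$ and $\partial F_r\subseteq V(P_A)$. If $r<r'$ are two of the chosen values, then~\eqref{e:between} gives $F_{r'}\subseteq F_r$, and the edges of $\delta(S_r)$ lie in $F_r-F_{r'}$. These sets form the required chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:struct}]
Take $q_1$ and $K=K(\lambda(q_1))$ from Theorem~\ref{t:separable}. Take $q_2$ from Lemma~\ref{l:deep}, and then $d_0$ for $l=\lambda(q_2)$. Let $\ell$ be a large constant, chosen below, and let $n$ be much larger.

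We first partition $V(G)$, using a standard partition of a tree, see~\cite{Fr}. Delete $O(n/\ell)$ edges of $\mc T$ so that every remaining subtree has at most $\ell$ nodes. A subtree incident with $j>3$ deleted edges can be cut further into at most $j-2$ subtrees, each incident with at most three. The leaves of $\mc T$ in any final subtree form a set $U$ with $|\delta(U)|\le3w_0$. As $G$ is connected, $G[U]$ has at most $3w_0$ components.

These components partition $V(G)$ into sets $A_1,\dots,A_s$ with $|A_i|\le\ell$, $|\delta(A_i)|\le3w_0$ and $n/\ell\le s\le C_0n/\ell$, where $C_0$ does not depend on $\ell$. Every section $A'$ of a part has $|\delta(A')|\le w$. Call $A_i$ \emph{large} if $|A_i|\ge\ell/(2C_0)$. The large parts cover at least $n/2$ vertices, so there are at least $s/(2C_0)$ of them.

Let $d_i$ be as in Corollary~\ref{c:redraw}(ii), and put $e_i=|M(A_i)|-2wd_i$. Thus $\sum_ie_i\le C_1s$. Since two edges cross at most once, $d_i\le D$ for a constant $D=D(\ell)\ge1$. Call $A_i$ \emph{deep} if $d_i\ge d_0$ and $|M(A_i)|\le4wd_i$. We find $\Omega(n)$ parts for which $V(P_{A_i})$ has bounded size and carries a suitable chain.

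\medskip\noindent\emph{Case 1: at least $s\min\{1/(2wD),1/(8C_0)\}$ parts are deep.}
Let $A$ be a deep part. If some section $A'$ of $A$ is not $K$-separable, then $M(A')\subseteq V(P_A)$ carries a $(q_1,\lambda(q_1))$-chain. Otherwise $V(P_A)$ carries a $(q_2,\lambda(q_2))$-chain by Lemma~\ref{l:deep}.

\medskip\noindent\emph{Case 2: fewer parts are deep.}
Then the sum of $e_i$ over the parts that are not deep is at most $(C_1+1)s$, and each of its terms is at least $-2wd_0$. So at most $s/(8C_0)$ of these terms exceed
\[e^*=8C_0(C_1+1+2wd_0).\]
Hence at least $s/(4C_0)$ parts are large, are not deep, and have $e_i\le e^*$. Such a part has $d_i<d_0$ or $2wd_i<e_i$. So both $d_i$ and $|M(A_i)|$ are at most a constant $d^*$ that does not depend on $\ell$.

The graph $P_{A_i}$ is then $(d^*+1)$-outerplanar. So it has treewidth at most $3d^*+2$ and branchwidth at most $3d^*+3$, see~\cite{Bo,RS}. A longest path in a branch-decomposition of this width gives a $(q_3,\lfloor\log_2|A_i|\rfloor)$-chain in $P$ carried by $V(P_{A_i})$, where $q_3=4d^*+3$. We choose $\ell\ge2C_0\cdot2^{\lambda(q_3)}$, so that this chain is long enough.

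\medskip
In both cases the sets $V(P_{A_i})$ that we found have bounded size and induce connected subgraphs. Each vertex lies in at most two of them, so a constant fraction of them are pairwise disjoint. The theorem follows with $\theta=\max\{q_1,q_2,q_3\}$, since every constant was chosen effectively.
\end{proof}

\section{Proof of Theorem~\ref{t:separable}}\label{s:sep}

We compare the drawing with one in which red and blue are pulled apart in a region around $x$. At the largest scale this requires at most $w$ cuts. We show that, in the absence of a long chain, the average number of cuts needed at smaller scales is essentially at most $w+\frac12$. Since the number of cuts is an integer, the bound $w$ then persists down to bounded scales.

Put $\Lambda=16w^2$ and $q_1=16w^2(\Lambda+1)^2$. Assume that $M(A)$ carries no $(q_1,l)$-chain, and fix a point $x$ off the drawing. Write
\[a(y)=d_{P_A}(x,y)\qquad\text{and}\qquad b(y)=d_{P_{V(G)-A}}(x,y).\]
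The midpoints of the edges in $\delta(A)$ are called \emph{terminals}. There are at most $w$ of them, and each has degree one in both the red and the blue graph.

\subsection*{Discs}
For a terminal $p$ and $1\le i\le a(p)$, take the $i$-th ring of the red graph from the face of $x$ towards the face of $p$. Its disc is a \emph{red disc of level $i$}. Define \emph{blue discs} in the same way. In this section, ``disc'' means a red or a blue disc. Every disc misses $x$ and has a terminal in its interior. A terminal $p$ lies in exactly $a(p)+b(p)$ discs.

Two discs \emph{cross} if they have different colours and their boundaries meet. In that case the boundaries meet transversally, so each disc meets both the interior and the exterior of the other. We use three facts.
\begin{description}
\item[(D1)] Discs that do not cross are nested or have disjoint interiors. If their colours differ, they are nested or disjoint.
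\item[(D2)] Let $H,H'$ be distinct discs that do not cross. If a mixed vertex $z\in H$ lies on the boundary of $H'$, then $z$ is interior to $H$ and $H'\subseteq H$.
\item[(D3)] If $y$ is outside a red disc $H$, then a curve from $x$ to $y$ attaining $a(y)$ avoids $H$. The same holds for blue.
\end{description}
Fact (D1) follows from the definition of rings and, for different colours, from the Jordan curve theorem, as both discs miss $x$. For (D2), note that a mixed crossing has degree two in each colour, and rings of one colour are edge-disjoint. So $z$ cannot lie on both boundaries, and (D1) applies. Fact (D3) holds because the distance from $x$ increases along a shortest dual path, which therefore cannot leave $H$ after entering it.

The \emph{load} of a disc is the number of mixed crossings on its boundary. It bounds the number of discs that cross it. A disc is \emph{light} if its load is at most $\Lambda$, and \emph{regular} if it is light and crosses no light disc. The \emph{depth} of a regular disc is the number of regular discs containing it, itself included. For a terminal $p$, let $u(p)$ be the number of regular discs containing $p$.

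For $t\ge1$, let $\mc H_t$ be the set of regular discs of depth $t$. They have disjoint interiors. Let $\Omega_t$ be the complement of their union, so that a terminal $p$ lies in $\Omega_t$ exactly when $u(p)<t$. Define
\begin{align*}
X_t&=\text{the number of mixed crossings in }\Omega_t,\\
m_t&=\text{the total load of }\mc H_t,\\
\mu_t&=m_t+\text{the number of terminals in }\Omega_t.
\end{align*}
A mixed crossing lies on the boundary of at most one regular disc. If that disc has depth less than $t$, then the crossing lies in $\Omega_t$, by (D2). Hence, with $p$ ranging over terminals,
\begin{equation}\label{e:lower}
\sum_{1\le s<t}\mu_s\le X_t+\sum_{p\in\Omega_t}(t-u(p)).
\end{equation}

The absence of a long chain is used only in the next lemma.

\begin{lem}\label{l:irregular}
Suppose $\mu_t\le w$, and let $p$ be a terminal. Let $\mc I$ be the set of irregular discs that contain $p$ and are not contained in a member of $\mc H_t$. Then $|\mc I|\le X_t/(4w^2)+C_2$, where $C_2$ depends only on $w$ and $l$.
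\end{lem}

\begin{proof}
Call a disc \emph{free} if it neither crosses nor is contained in a member of $\mc H_t$. By (D2), all mixed crossings on the boundary of a free disc lie in $\Omega_t$. At most $m_t\le w$ discs cross a member of $\mc H_t$. So at most $w+2X_t/\Lambda$ members of $\mc I$ are not light.

Let $J$ be the number of light members of $\mc I$. Pair each such $H$ with a light disc $H'$ that crosses it. Light discs do not cross regular ones, so $H$ is free. Then $H'$ is free too, since its boundary meets that of $H$ in $\Omega_t$.

Say that two pairs conflict if they share a disc, or if a disc of one crosses a disc of the other. A light disc crosses at most $\Lambda$ discs and belongs to at most $\Lambda+1$ pairs. So we can greedily choose at least $J/(2(\Lambda+1)^2)$ pairs $(H_i,H_i')$ without conflicts. All the $H_i$ contain $p$, so we may number them so that $H_1\subset H_2\subset\cdots$.

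Let $i<j$. The disc $H_i'$ meets the interior of $H_j$, and it does not contain $H_j$ because it crosses $H_i$. So $H_i'\subseteq H_j$ by (D1). The disc $H_j'$ crosses $H_j$, so it is contained in neither $H_i$ nor $H_i'$. As these two discs overlap, (D1) shows that $H_j'$ contains both of them if $p\in H_j'$, and has interior disjoint from both if $p\notin H_j'$.

In particular, the discs $H_j'$ that miss $p$ have disjoint interiors. Each contains a terminal, so there are at most $w$ of them. Discard their pairs. Writing $R_i$ and $B_i$ for the red and the blue disc of a remaining pair, we have
\begin{equation}\label{e:nested}
R_i\cup B_i\subseteq R_j\cap B_j\qquad\text{for } i<j.
\end{equation}

Let $Z_i$ be the set of mixed vertices in $R_i\cup B_i$ that are not interior to both discs. By~\eqref{e:nested} and (D2), a mixed vertex in $R_i\cup B_i$ is interior to $R_j$ and $B_j$ for all $j>i$. So the sets $Z_i$ are disjoint. Discard the at most $w$ pairs for which $Z_i$ contains a terminal.

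For the remaining pairs we have $Z_i\subseteq\Omega_t$. Suppose instead that $z\in Z_i$ lies in some $H\in\mc H_t$. As $R_i$ and $B_i$ are free, $z$ is on neither boundary. So it is interior to one of them, say $R_i$, and outside the other. By (D1), $H$ is contained in $R_i$ and has interior disjoint from $B_i$. A terminal in $H$ then belongs to $Z_i$, a contradiction.

Let $F_i$ consist of the red edges inside $B_i$ and the blue edges inside $R_i$. Then $\partial F_i\subseteq Z_i$, and $F_i\subseteq F_j$ for $i<j$. The inclusion is strict. Indeed, at a common point of the boundaries of $R_i$ and $B_i$ there is a red edge outside $B_i$, and this edge is inside $B_j$.

There is no $(q_1,l)$-chain carried by $M(A)$, so fewer than $l$ remaining pairs have $|Z_i|\le q_1$. At most $X_t/q_1$ have $|Z_i|>q_1$. Altogether
\[|\mc I|\le w+\frac{2X_t}{\Lambda}+2(\Lambda+1)^2\Bigl(2w+l+\frac{X_t}{q_1}\Bigr),\]
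and the coefficient of $X_t$ is $1/(4w^2)$.
\end{proof}

\subsection*{Monotonicity}

\begin{lem}\label{l:monotone}
There is $C_3=C_3(w,l)$ such that whenever $\mu_t\le w$ we have
\[X_t\le2wt+2C_3\qquad\text{and}\qquad\sum_{1\le s<t}\mu_s\le\bigl(w+\tfrac12\bigr)t+2C_3.\]
\end{lem}

\begin{proof}
Cut the drawing at the terminals in $\Omega_t$. For each mixed crossing on the boundary of a disc $H\in\mc H_t$, also cut the edge of the other colour just outside $H$. This makes $\mu_t$ cuts, all in $\Omega_t$, and divides the drawing into two fragments. Apart from short stubs at the cuts, $D_1$ consists of the red part of $\Omega_t$ and everything in the red members of $\mc H_t$. Similarly, $D_2$ consists of the blue part of $\Omega_t$ and everything in the blue members. The fragments cross $X_t$ times.

By (D3), every cut point $y$ satisfies $d_{D_1}(x,y)\le a(y)$ and $d_{D_2}(x,y)\le b(y)$. Corollary~\ref{c:redraw}(i) gives
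\[X_t\le w^2+\sum_y\bigl(a(y)+b(y)\bigr).\]
Put $I=X_t/(4w^2)+C_2$. If $y$ is a terminal, then $a(y)+b(y)\le u(y)+I$ by Lemma~\ref{l:irregular}.

Now let $y$ be the cut point next to a mixed crossing $z$ on the boundary of some $H\in\mc H_t$. By symmetry assume that $H$ is red. Then $a(y)$ is less than the level of $H$, which is the number of red discs containing $H$. Consider the $b(y)$ blue rings from the face of $x$ towards a nearest face incident with $y$. Each of them passes through $z$ or separates $z$ from $x$. At most $m_t\le w$ of them meet the boundary of $H$. Each of the others separates all of $H$ from $x$. Since $H$ contains a terminal, such a ring bounds a blue disc containing $H$.

So $a(y)+b(y)$ is at most $w$ plus the number of discs containing $H$. Exactly $t$ of these discs are regular. By Lemma~\ref{l:irregular}, applied to a terminal in $H$, at most $I$ are irregular. Summing over the at most $w$ cut points, we obtain
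\begin{equation}\label{e:upper}
X_t\le m_tt+\sum_{p\in\Omega_t}u(p)+\frac{X_t}{4w}+C_3,
\end{equation}
where $C_3=2w^2+wC_2$.

The first two terms on the right total at most $\mu_tt\le wt$, which gives $X_t\le2wt+2C_3$. Hence $X_t/(4w)\le t/2+C_3$. Substituting~\eqref{e:upper} into~\eqref{e:lower} now yields $\sum_{s<t}\mu_s\le\mu_tt+t/2+2C_3$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:separable}]
Given $\rho\ge1$, put $r=2(\rho+\Delta)+1$. Let $t\ge r$ be least with $\mu_t\le w$. It exists because $\mc H_t$ is empty for large $t$. Since $\mu_s\ge w+1$ for $r\le s<t$, Lemma~\ref{l:monotone} gives
\[(w+1)(t-r)\le\bigl(w+\tfrac12\bigr)t+2C_3,\]
and so $t\le2(w+1)r+4C_3$.

Let $F$ consist of the red edges not inside a blue member of $\mc H_t$ and the blue edges inside a red member of $\mc H_t$. Every vertex of $\partial F$ is mixed, and lies in $\Omega_t$ or on the boundary of a member of $\mc H_t$. Therefore
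\[|\partial F|\le X_t+\mu_t\le2wt+2C_3+w\le K\rho\]
for some $K$ depending only on $w,l$ and $\Delta$. This is (S1).

If a vertex $z$ has $d_P(x,z)\le\rho$, then every disc containing $z$ has level at most $\rho+\Delta$. Distinct nested discs of one colour have distinct levels, so a regular disc containing $z$ has depth less than $r$. Thus $z\in\Omega_t$, and (S2) follows.
\end{proof}

\section{Concluding remarks and open problems}\label{s:remarks}

\subsubsection*{The hypotheses}
Neither bound in Theorem~\ref{t:concave} can be dropped. The graphs $K_{3,n}$ form a definable class of bounded treewidth whose crossing numbers grow quadratically. The square grids form a definable class of bounded degree for which $f$ is finite only at perfect squares. The first example suggests allowing a few vertices that are shared by all copies of the tile, as the patches of~\cite{KN} do.

\begin{qn}
If finitely many vertices are shared by all $n$ copies of a tile, is the crossing number eventually a quasi-polynomial in $n$ of degree at most two?
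\end{qn}

\subsubsection*{The shape of optimal drawings}
Theorem~\ref{t:struct} finds narrow places in a positive proportion of an optimal drawing, but it does not control the rest.

\begin{qn}
For fixed $\Gamma$, do the graphs $\Gamma_n$ have optimal drawings whose planarizations have bounded treewidth?
\end{qn}

\subsubsection*{The period}
The bounds on $Q$ that follow from our proof are far too large to be useful for specific families. We do not know the true order of growth of the denominator of $c(\Gamma)$ in terms of the size of the tile.

\begin{thebibliography}{99}

\bibitem{AA} W.~K. Allard and F.~J. Almgren, Jr. The structure of stationary one dimensional varifolds with positive density. \emph{Invent. Math.} 34 (1976).

\bibitem{Bi} D. Bienstock. On embedding graphs in trees. \emph{J. Combin. Theory Ser. B} 49 (1990).

\bibitem{Bo} H.~L. Bodlaender. A partial $k$-arboretum of graphs with bounded treewidth. \emph{Theoret. Comput. Sci.} 209 (1998).

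\bibitem{CHN} K. Clancy, M. Haythorpe and A. Newcombe. A survey of graphs with known or bounded crossing numbers. \emph{Australas. J. Combin.} 78 (2020).

\bibitem{C} B. Courcelle. The monadic second-order logic of graphs. I. Recognizable sets of finite graphs. \emph{Inform. and Comput.} 85 (1990).

\bibitem{CE} B. Courcelle and J. Engelfriet. \emph{Graph Structure and Monadic Second-Order Logic}. Cambridge University Press, 2012.

\bibitem{DHM} Z. Dvo\v{r}\'ak, P. Hlin\v{e}n\'y and B. Mohar. Structure and generation of crossing-critical graphs. In \emph{Proc. SoCG}, 2018.

\bibitem{DM} Z. Dvo\v{r}\'ak and B. Mohar. Crossing numbers of periodic graphs. \emph{J. Graph Theory} 83 (2016).

\bibitem{Fr} G.~N. Frederickson. Ambivalent data structures for dynamic 2-edge-connectivity and $k$ smallest spanning trees. \emph{SIAM J. Comput.} 26 (1997).

\bibitem{GS} L.~Y. Glebsky and G. Salazar. The crossing number of $C_m\times C_n$ is as conjectured for $n\ge m(m+1)$. \emph{J. Graph Theory} 47 (2004).

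\bibitem{KN} R. Kapadia and S. Norin. Densities of minor-closed graph classes are rational. arXiv preprint, 2020.

\bibitem{Pa} R.~J. Parikh. On context-free languages. \emph{J. ACM} 13 (1966).

\bibitem{PR} B. Pinontoan and R.~B. Richter. Crossing numbers of sequences of graphs I: general tiles. \emph{Australas. J. Combin.} 30 (2004).

\bibitem{RSal} R.~B. Richter and G. Salazar. The crossing number of $P(N,3)$. \emph{Graphs Combin.} 18 (2002).

\bibitem{RS} N. Robertson and P.~D. Seymour. Graph minors. X. Obstructions to tree-decomposition. \emph{J. Combin. Theory Ser. B} 52 (1991).

\bibitem{WT} D.~R. Wood and J.~A. Telle. Planar decompositions and the crossing number of graphs with an excluded minor. \emph{New York J. Math.} 13 (2007).

\end{thebibliography}
\end{document}
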